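\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title[Constant curvature on diffeomorphism groups]{Right-invariant metrics of constant curvature on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Bruveris and Michor proved that the homogeneous Sobolev metric of order one is flat on an extension of $\Diff_c(\R)$. We extend their theorem to $\R^n$ for every $n$, and we prove a converse on every manifold. A right-invariant metric of constant curvature, for which the compactly supported vector fields are dense, is always induced by a square-root map into half-densities with values in a flat bundle of rank $n$. Nothing is assumed about the order, locality or ellipticity of the inertia operator. It follows that the $\dot H^1$-metric on the line is, up to a factor, the only such metric with Euclidean symmetry. It also follows that $\Diff_c(M)$ itself carries a right-invariant metric of constant curvature only if $M$ is the circle, where there is exactly one up to scaling and change of coordinate.
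\end{abstract}

\maketitle

\section{Introduction}

Since Arnold's work on ideal fluids \cite{Arnold}, many evolution equations have been identified as geodesic equations of right-invariant metrics on diffeomorphism groups. The curvature of these metrics is usually complicated: for first-order Sobolev metrics on tori it takes both signs in most cases \cite{KLMP1}. A notable exception is the homogeneous metric $\int X'^2dx$ in dimension one, whose geodesic equation is the Hunter--Saxton (HS) equation \cite{KhM}. Lenells \cite{Lenells1} showed that it makes $\Diff(S^1)/S^1$ an open subset of a sphere. Bauer, Bruveris and Michor \cite{BBM} showed that on the line it is flat, once the group is extended by a shift at $+\infty$. The map $\ph\mapsto2(\sqrt{\ph'}-1)$ is then an isometry onto an open subset of a pre-Hilbert space. Without the extension there is no Levi-Civita connection.

The theorem of \cite{BBM} has been carried over to ultra-differentiable classes \cite{KMR} and to the $\dot W^{1,r}$-Finsler metrics \cite{BLM}, in both cases on the line. There is a two-component version on a semi-direct product \cite{Lenells2,BBM}. In higher dimensions square-root maps are known on the space of densities, where the volume preserving diffeomorphisms have been factored out \cite{KLMP2}, and on its cotangent bundle \cite{KMM}. We know of no earlier flat right-invariant metric on a full diffeomorphism group in dimension $n\ge2$, and of no classification even for $n=1$. This article provides both. The first result is the following (see Sect.~\ref{flat}).

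\begin{thm*}
For every $n\ge1$ there is a right-invariant metric of order one on an extension $\Diff_{c,1}(\R^n)$ of $\Diff_c(\R^n)$ that makes this group isometric to an open subset of $\big(C_c^\infty(\R^n,\R^n),L^2\big)$. Its geodesic equation is an explicitly solvable system of Hunter--Saxton type. On $\Diff_c(\R^n)$ the metric has no Levi-Civita connection.
\end{thm*}

For $n=1$ the group, the metric and the isometry are those of \cite{BBM} in the compactly supported case. Our main result says that the mechanism behind these examples is the only possible one (see Sect.~\ref{class}).

\begin{thm*}
Let $G$ be a right-invariant metric of constant curvature $\ka\in\R$ on a diffeomorphism group of a connected $n$-manifold, for which the compactly supported vector fields are dense. Then
\[
G(X,X)=\int_M\big|D_Xv+(\dv X)(\tfrac12+S)v\big|^2\mu,\qquad \ka=\|v\|_{L^2}^{-2}.
\]
Here $v$ is a smooth section of a Euclidean vector bundle of rank $n$ with a flat metric connection $D$, and $S$ is a parallel skew-symmetric endomorphism. In particular $\ka\ge0$, and $G$ is flat exactly when $v\notin L^2$.
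\end{thm*}

The density condition is stated in Sect.~\ref{setting}. It is automatic for $\Diff_c(M)$, it holds for the $\dot H^1$-metric on all three groups in the main theorem of \cite{BBM}, and it cannot be omitted. Otherwise $G$ is an arbitrary bounded inner product. In Sect.~\ref{conseq} we draw three consequences.
\begin{enumerate}
\item In dimension one there is a complete list. Besides the $\dot H^1$-metrics on intervals it has two members,
\[
\int_\R(2X+xX')^2dx\qquad\text{and}\qquad\int_{S^1}\big(X'\sin\tfrac x2+X\cos\tfrac x2\big)^2dx .
\]
\item If $G$ has constant curvature and is invariant under the Euclidean motions of $\R^n$, then $n=1$ and $G$ is a multiple of $\dot H^1$. This covers Sobolev metrics of every real order, homogeneous or not.
\item $\Diff_c(M)$ has a right-invariant metric of constant curvature if and only if $M$ is the circle. So every flat metric, on every manifold, requires an extension of the group, as was found for $\dot H^1$ in \cite{BBM}.
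\end{enumerate}

On open manifolds of dimension $n\ge2$ we characterize the sections $v$ that occur by the solvability of a linear first-order equation; we do not enumerate them. We construct the groups of Sect.~\ref{flat} only for compact supports, and not for the other decay classes of \cite{BBM}.

The proof begins with the classical fact that an invariant connection of constant curvature is a representation of the Lie algebra. For flat metrics in finite dimensions see \cite{Milnor}, and for graded flat connections on the Witt algebra see \cite{KCB}. In Sect.~\ref{local} we show that this representation makes the kernel of $G$ smooth off the diagonal, and then zero there. In Sect.~\ref{class} we recover the flat bundle from a principal symbol.

\section{Right-Invariant Metrics on Diffeomorphism Groups}

\subsection{Setting}\label{setting}
Let $M$ be a connected manifold without boundary, of dimension $n\ge1$. Fix a smooth positive density $\mu$, and let $\dv$ be its divergence. We write $\X_c(U)$ for the vector fields with compact support in $U$, and $\X_c=\X_c(M)$.

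We consider Lie groups of diffeomorphisms containing $\Diff_c(M)$, in the sense of \cite{KM}. Only their Lie algebras enter the classification. So let $\g$ be a Lie algebra of smooth vector fields which is a convenient vector space, with bounded inclusions $\X_c\to\g\to\X(M)$. A right-invariant metric is given by a bounded positive definite inner product $G=\ip\cdot\cdot$ on $\g$. The density condition is:
\begin{itemize}
\item[(D)] For every $Z\in\g$ there is a sequence in $\X_c$ that converges to $Z$ both in the norm of $G$ and in $C^\infty$ on compact sets.
\end{itemize}
It holds for every $G$ if $\g=\X_c$, or if $\g$ is a Fr\'echet space in which $\X_c$ is dense. For the $\dot H^1$-metric on the groups with a shift at $+\infty$ from \cite{BBM}, take the sequence $\chi(x/j)Z$ with a cut-off function $\chi$.

\subsection{Covariant Derivative and Curvature}
The bracket of right-invariant vector fields on the group is the usual bracket of vector fields on $M$. We say that the Levi-Civita connection exists if there is a bounded bilinear map $\nabla:\g\times\g\to\g$ such that each $\nabla_X$ is skew-symmetric and $\nabla_XY-\nabla_YX=[X,Y]$. Equivalently,
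\begin{equation}\label{koszul}
2\ip{\nabla_XY}Z=\ip{[X,Y]}Z-\ip{[Y,Z]}X+\ip{[Z,X]}Y .
\end{equation}
This is the notion of \cite[Sect.~3]{BBM}; it does not require $\operatorname{ad}(X)$ to have a transpose. The geodesic equation for $u=\ph_t\circ\ph^{-1}$ is $u_t+\nabla_uu=0$. The metric has \emph{constant curvature} $\ka$ if $\nabla$ exists and
\begin{equation}\label{curv}
[\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z=\ka\big(\ip YZX-\ip XZY\big).
\end{equation}

\subsection{Metrics Induced by Half-Densities}\label{data}
A \emph{square-root datum} consists of a Euclidean vector bundle $(F,h)$ over $M$, a flat metric connection $D$, a parallel skew-symmetric endomorphism $S$, and a smooth section $v\ne0$. Put $B=\frac12+S$ and
\[
\LL_X\ga=D_X\ga+(\dv X)B\ga,\qquad c(X)=\LL_Xv,\qquad G_v(X,Y)=\int_Mh(cX,cY)\,\mu .
\]
Thus $\LL$ is the classical action on half-densities, twisted by imaginary powers of the Jacobian; cf.\ \cite{VGG}. It satisfies
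\begin{equation}\label{Lid}
[\LL_X,\LL_Y]=\LL_{[X,Y]},\qquad h(\LL_X\ga,\ga')+h(\ga,\LL_X\ga')=\dv\big(h(\ga,\ga')X\big).
\end{equation}
In particular
\begin{equation}\label{perp}
\int_Mh(cX,v)\,\mu=0\qquad\text{for }X\in\X_c .
\end{equation}
If $v\notin L^2$, put $\ka_v=0$ and $E_v=\Gamma_c(F)$, the space of compactly supported smooth sections. If $v\in L^2$, put $\ka_v=\|v\|_{L^2}^{-2}$ and $E_v=(\Gamma_c(F)+\R v)\cap v^\perp$.

\begin{prop*}
If $c:\g\to E_v$ is an isomorphism of convenient vector spaces, then $G_v$ has constant curvature $\ka_v$, and
\begin{equation}\label{nabla}
c(\nabla_XY)=\LL_XcY+\ka_vG_v(X,Y)\,v .
\end{equation}
\end{prop*}

\begin{proof}
For $X\in\g$ the operator $\LL_X$ preserves $\Gamma_c(F)$ and is skew-symmetric there, by \eqref{Lid}. If $v\in L^2$, the same holds on $\Gamma_c(F)+\R v$, since $\LL_Xv\in E_v$. So the right-hand side of \eqref{nabla} lies in $E_v$ and defines a bounded $\nabla$ with $\nabla_X$ skew-symmetric. It is torsion-free because $\LL_XcY-\LL_YcX=c[X,Y]$. Next,
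\[
\LL_X\LL_YcZ=c\big(\nabla_X\nabla_YZ-\ka_v\ip YZX\big)-\ka_v\ip X{\nabla_YZ}v .
\]
Antisymmetrizing in $X,Y$ and using \eqref{Lid} gives \eqref{curv}.
\end{proof}

\section{A Flat Metric on $\Diff(\R^n)$ and a Hunter--Saxton System}\label{flat}

\subsection{The Group $\Diff_{c,1}(\R^n)$}
Write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$, and correspondingly $X=(X^x,X^y)$ and $\ph=(\ph^x,\ph^y)$. Fix a smooth function $f$ with $f(x)=0$ for $x\le0$ and $f(x)=1$ for $x\ge1$. Let $\Diff_{c,1}(\R^n)$ be the group of diffeomorphisms which, outside a compact set, have the form
\[
(x,y)\mapsto\big(x+a(y)f(x),\,y\big),\qquad a\in C_c^\infty(\R^{n-1}).
\]
The shift $\ph\mapsto a$ is a homomorphism with kernel $\Diff_c(\R^n)$. The vector fields $a(y)f(x)\p_x$ commute, so their time-one flows give a homomorphic section. Hence the group is the semi-direct product $\Diff_c(\R^n)\rtimes C_c^\infty(\R^{n-1})$. It is a regular Lie group \cite[Sects.~38 and 43]{KM} with Lie algebra
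\[
\g_1=\X_c(\R^n)\oplus\{a(y)f(x)\p_x: a\in C_c^\infty(\R^{n-1})\}.
\]
Its smooth curves are the smooth families for which the compact set and the support of $a$ are locally bounded in the parameter.

\subsection{The Metric and Its Geodesic Equation}
Let $\nu:\R^{n-1}\to S^{n-1}\subset\R^n$ be a local diffeomorphism, for instance the inverse stereographic projection. For $n=1$ take $\nu=1$. We regard $\nu$ as a function of $(x,y)$ and define
\begin{equation}\label{Gn}
G(X,X)=\int_{\R^n}(\dv X)^2+4\,|d\nu(X^y)|^2\;dx\,dy .
\end{equation}

\begin{thm*}
The metric \eqref{Gn} on $\Diff_{c,1}(\R^n)$ satisfies {\rm(D)} and has curvature zero. In terms of $\delta=\dv u$, $w=d\nu(u^y)$ and $D_t=\p_t+u^x\p_x+u^y\cdot\p_y$, its geodesic equation is
\begin{equation}\label{HS}
\boxed{\quad D_t\delta+\tfrac12\delta^2=2|w|^2,\qquad D_tw+\delta w+|w|^2\nu=0.\quad}
\end{equation}
The restriction of the metric to $\Diff_c(\R^n)$ has no Levi-Civita connection.
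\end{thm*}

\begin{proof}
Take the trivial bundle of rank $n$, with $S=0$ and $v=2\nu$. Then
\[
cX=(\dv X)\nu+2\,d\nu(X^y).
\]
The two terms are orthogonal, so $G=G_v$. Given $\ga\in C_c^\infty(\R^n,\R^n)$, the equation $cX=\ga$ has exactly one solution in $\g_1$:
\[
X^y=\tfrac12(d\nu)^{-1}\big(\ga-(\ga\cdot\nu)\nu\big),\qquad X^x=\int_{-\infty}^x\big(\ga\cdot\nu-\dv_yX^y\big)\,dx' .
\]
So Proposition~\ref{data} applies, with $\ka_v=0$. If $Z\in\g_1$ has shift $a$ and $j$ is large, then $c(Z-\chi(x/j)Z)=-j^{-1}\chi'(x/j)a(y)\nu$ for $x>0$, and it vanishes for $x\le0$. This tends to zero in $L^2$, which proves (D).

By \eqref{nabla} the geodesic equation is $(D_t+\frac12\delta)(\delta\nu+2w)=0$. We have $D_t\nu=w$ and $\nu\cdot D_tw=-|w|^2$. The components along $\nu$ and orthogonal to $\nu$ give \eqref{HS}.

By \eqref{koszul} and (D), a Levi-Civita connection on $\X_c$ would be the restriction of $\nabla$. But for $0\ne X\in\X_c$,
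\[
\int c(\nabla_XX)\cdot v=\int(\LL_XcX)\cdot v=-G(X,X)\ne0 .
\]
So $\nabla_XX\notin\X_c$ by \eqref{perp}.
\end{proof}

\subsection*{Example}
For $n=1$ the system \eqref{HS} is the HS equation. For $n=2$ and $\nu=e^{iy/2}$ the metric is $\int(\dv X)^2+(X^y)^2$, which is translation invariant. With $\rho=u^y$ the system reads
\[
D_t\delta+\tfrac12\delta^2=\tfrac12\rho^2,\qquad D_t\rho+\delta\rho=0.
\]
For fields independent of $y$ this is the two-component HS equation of \cite{Lenells2,BBM}. The map below is modelled on the complex square-root map used there.

\subsection{The Square-Root Representation}
Let $J_\ph=\det d\ph$.

\begin{thm*}
The map
\[
R:\Diff_{c,1}(\R^n)\to C_c^\infty(\R^n,\R^n),\qquad R(\ph)=2\big(J_\ph^{1/2}\,\nu\circ\ph^y-\nu\big),
\]
is a diffeomorphism onto an open subset. It pulls back the $L^2$-metric to \eqref{Gn}.
\end{thm*}

\begin{proof}
Outside a compact set we have $J_\ph=1$ and $\ph^y=y$, so $R(\ph)$ has compact support. The map $R$ takes smooth curves to smooth curves, and
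\begin{equation}\label{equiv}
R(\ph\circ\psi)=J_\psi^{1/2}\,R(\ph)\circ\psi+R(\psi).
\end{equation}
Differentiating gives $T_\psi R(X\circ\psi)=J_\psi^{1/2}(cX)\circ\psi$, whose squared $L^2$-norm is $G(X,X)$.

By \eqref{equiv}, $R$ intertwines right translations with affine automorphisms of the target. It therefore suffices to show that $R^{-1}(0)=\{\Id\}$ and that $R$ has a smooth right inverse near $0$.

If $R(\ph)=0$, then $J_\ph=1$ and $\nu\circ\ph^y=\nu$. The set where $\ph^y=y$ is nonempty and closed, and it is open because $\nu$ is locally injective. So $\ph^y=y$, then $\p_x\ph^x=1$, and $\ph=\Id$.

Let $\ga$ be close to $0$ in the Whitney $C^1$-topology, and put $\omega=\nu+\frac12\ga$. Then $\omega$ has no zeros, and $\omega/|\omega|=\nu\circ Y$ for a unique map $Y$ close to $y$. We have $Y=y$ off $\supp\ga$, and $\psi=(x,Y)$ lies in $\Diff_c(\R^n)$, since diffeomorphisms form an open set in this topology. Define
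\[
q=\frac{|\omega|^2}{J_\psi}\circ\psi^{-1},\qquad \psi_1(x,y)=\Big(x+\int_{-\infty}^x(q(x',y)-1)\,dx',\;y\Big).
\]
Since $q>0$ and $q-1$ has compact support, $\psi_1\in\Diff_{c,1}(\R^n)$. The composition $\ph=\psi_1\circ\psi$ satisfies $J_\ph=|\omega|^2$ and $\ph^y=Y$. Hence $R(\ph)=\ga$. Each step depends smoothly on $\ga$.
\end{proof}

Geodesics are thus the preimages of straight lines, and we obtain:

\begin{cor*}
For $u_0\in\g_1$ the system \eqref{HS} has a unique local solution in $\g_1$. It is $u=\ph_t\circ\ph^{-1}$ with $\ph(t)=R^{-1}(t\,cu_0)$. The geodesic distance between $\ph_0$ and $\ph_1$ is at least $\|R(\ph_0)-R(\ph_1)\|_{L^2}$, so it separates points.
\end{cor*}

\section{Constant Curvature Forces Locality}\label{local}

In this section and the next, $G$ satisfies (D) and has constant curvature $\ka$.

\subsection{The Associated Representation}
If $\ka=0$, let $V=\g$ and $\pi(X)=\nabla_X$, and ignore all terms containing $o$ below. Otherwise let $V=\g\oplus\R o$, with $o\perp\g$ and $\ip oo=1/\ka$, and put
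\[
\pi(X)Y=\nabla_XY-\ka\ip XYo,\qquad\pi(X)o=X .
\]
By \eqref{curv}, $\pi$ is a representation of $\g$ by skew-symmetric operators. For $X,Y\in\g$ and $\xi,\eta\in V$ we have
\begin{gather}
\pi(X)Y-\pi(Y)X=[X,Y],\label{coc}\\
\ip{\pi([X,Y])\xi}\eta=\ip{\pi(X)\xi}{\pi(Y)\eta}-\ip{\pi(Y)\xi}{\pi(X)\eta}.\label{comm}
\end{gather}
The form on $V$ is positive definite if $\ka\ge0$ and Lorentzian if $\ka<0$. In both cases it is bounded by the norm
\[
\|\xi\|^2=\ip\xi\xi+(|\ka|-\ka)\ip\xi o^2 .
\]

Bounded multilinear maps on Fr\'echet spaces are continuous. So a fixed multilinear expression built from $\pi$, evaluated on fields supported in a fixed compact set, is bounded by the product of their $C^r$-norms $|\cdot|_r$ for some $r$. This applies to its norm $\|\cdot\|$ and to the $C^1$-norm of its $\g$-component on a compact set. We extend all multilinear expressions complex-multilinearly. By a \emph{chart} we mean a coordinate ball with compact closure in a larger coordinate domain.

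\subsection{A Gain of Regularity}\label{reg}

\begin{lem*}
{\rm(1)} For $\xi,\eta\in V$ the distribution $X\mapsto\ip{\pi(X)\xi}\eta$ on $\X_c$ is smooth.

{\rm(2)} The Schwartz kernel of $G$ on $\X_c$ is smooth off the diagonal.
\end{lem*}

\begin{proof}
Let $K$ be compact in a chart $U$, and let $W\in\X_c(U)$ equal $\p_i$ near $K$. Let $L$ and $L'$ denote left and right multiplication of operators by $\pi(W)$, and put $\Delta=L-L'$. Then $\Delta\pi(X)=\pi(\p_iX)$ for $X$ supported in $K$.

Expand $\Delta^{2k}$ into monomials $L^aL'^{\,2k-a}$. Substitute $L'=L-\Delta$ if $a\ge k$, and $L=L'+\Delta$ otherwise. This writes $\Delta^{2k}$ as a linear combination of the $L^{2k-j}\Delta^j$ and $L'^{\,2k-j}\Delta^j$ with $j\le k$. By skew-symmetry,
\begin{equation}\label{gain}
|\ip{\pi(\p_i^{2k}X)\xi}\eta|\le C_k\sum_{j\le k,\ l\le2k}\Big(\|\pi(\p_i^jX)\xi\|\,\|\pi(W)^l\eta\|+\|\pi(W)^l\xi\|\,\|\pi(\p_i^jX)\eta\|\Big).
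\end{equation}

(1) The right-hand side is at most $C_k'|X|_{r+k}$, with $r$ independent of $k$. So the elliptic operator $\sum_i\p_i^{2k}$ maps our distribution into $H^{-r-k-n}_{\rm loc}$ on the interior of $K$. The distribution therefore lies in $H^{k-r-n}_{\rm loc}$ for every $k$.

(2) Let $Y$ be supported in a compact subset $K'$ of a chart disjoint from $U$. By \eqref{koszul}, $\ip{\p_iX}Y=-2\ip{\pi(X)W}Y$. We apply \eqref{gain} with $\xi=W$ and $\eta=Y$.

The operators $\pi(W)$ and $\pi(Y)$ commute, and $\pi(W)Y=\pi(Y)W$. Hence for $l\ge1$,
\[
\ip{\pi(W)^lY}{\pi(W)^lY}=\pm\ip{\pi(Y)^2W}{\pi(W)^{2l-2}W}.
\]
Also $\ip{\pi(W)^lY}o=\pm\ip Y{\pi(W)^lo}$. Thus $\|\pi(W)^lY\|\le C_l|Y|_r$ with $r$ independent of $l$. After enlarging $r$ once, we obtain for all $k$
\[
|\ip{\p_i^{2k+1}X}Y|\le C_k|X|_{r+k}|Y|_r .
\]
The same holds with $X$ and $Y$ exchanged. So $\sum_i(\p_{x_i}^{2k+2}+\p_{y_i}^{2k+2})$ maps the kernel into $H^{-k-r'}_{\rm loc}$ on the interior of $K\times K'$, with $r'$ independent of $k$. Elliptic regularity completes the proof.
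\end{proof}

\subsection{Locality}\label{loc}
Let $U$ be a chart, let $a=\sum_la^l\p_l\in\X_c(U)$, and let $W\in\X_c(U)$ equal $\p_1$ near $\supp a$. Then
\begin{equation}\label{br}
[e^{i\la x_1}W,e^{-i\la x_1}a]=\p_1a-i\la\hat a,\qquad\hat a=a+a^1\p_1 .
\end{equation}
The map $a\mapsto\hat a$ is a bijection of $\X_c(U)$. In particular $[\X_c,\X_c]=\X_c$.

\begin{lem*}
{\rm(1)} If $X\in\X_c$ and $Z\in\g$ vanishes near $\supp X$, then $\ip XZ=0$ and $\pi(X)Z=0$.

{\rm(2)} If $X,Y\in\X_c$ have disjoint supports, then $\pi(X)\pi(Y)=0$.

{\rm(3)} If $\xi\in V$ and $\pi(X)\xi=0$ for all $X\in\X_c$, then $\xi=0$.
\end{lem*}

\begin{proof}
(1) Let $U,U'$ be disjoint charts with coordinates $x,y$. Let $X$ and $Y$ be real or imaginary parts of $e^{i\la x_1}a$ and $e^{i\la y_1}b$, with $a\in\X_c(U)$ and $b\in\X_c(U')$ fixed. For $T=\nabla_XY$, formula \eqref{koszul} gives
\begin{equation}\label{TT}
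2\ip TT=\ip{[T,X]}Y-\ip{[Y,T]}X .
\end{equation}
The field $[T,X]$ is supported in $\supp a$, and its supremum norm grows at most polynomially in $\la$. The kernel of $G$ is smooth on $U\times U'$, so integration by parts in $y_1$ gives $\ip{[T,X]}Y=O(\la^{-\infty})$. The same holds for the second term and for $\ip XY$. Thus $\|\pi(X)Y\|=O(\la^{-\infty})$.

For $X,X'\in\X_c(U)$ and $Y,Y'\in\X_c(U')$, formulas \eqref{koszul} and \eqref{comm} give
\[
-\tfrac12\ip{[X,X']}{[Y,Y']}=\ip{\pi(X)Y}{\pi(X')Y'}-\ip{\pi(X')Y}{\pi(X)Y'} .
\]
Insert the oscillating pairs from \eqref{br} in both charts. The right-hand side tends to zero. The left-hand side is a polynomial in $\la$ with quadratic term $\frac12\la^2\ip{\hat a}{\hat b}$. Hence $\X_c(U)\perp\X_c(U')$. By a partition of unity, any two fields in $\X_c$ with disjoint supports are orthogonal.

Now let $X,Z$ be as in (1), and let $Z_j\to Z$ as in (D). Choose $\chi\in C_c^\infty(M)$ with $\chi=1$ near $\supp X$ and $\chi Z=0$. Then $\ip XZ=\lim\ip X{\chi Z_j}=0$. Consequently both terms on the right of \eqref{TT} vanish when $Y=Z$, and $\pi(X)Z=0$.

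(2) Let $\chi\in C_c^\infty(M)$ equal $1$ near $\supp Y$ and vanish near $\supp X$. For $Z\in\g$, part (1) gives
\[
\pi(X)\pi(Y)Z=\pi(X)\pi(Y)(\chi Z)=\pi(Y)\pi(X)(\chi Z)=0.
\]
Also $\pi(X)\pi(Y)o=\pi(X)Y=0$.

(3) By \eqref{coc}, $\xi$ is orthogonal to $[\X_c,\X_c]=\X_c$, and hence to $\g$ by (D). So $\xi\in\R o$. Since $\pi(X)o=X$, we get $\xi=0$.
\end{proof}

\subsection{Positivity}\label{pos}
For an open set $U$ let $V(U)$ be the span of all $\pi(X)\xi$ with $X\in\X_c(U)$ and $\xi\in V$. Call $U$ \emph{positive} if the form is positive definite on $V(U)$. For $\ka\ge0$ every open set is positive.

\begin{lem*}
Every point of $M$, with at most one exception, has a positive neighbourhood.
\end{lem*}

\begin{proof}
Otherwise there are open sets $U,U'$ with disjoint closures, and nonzero vectors $\xi\in V(U)$ and $\xi'\in V(U')$ with nonpositive squares. These are orthogonal by Lemma~\ref{loc}(2). In a Lorentzian space they must then be proportional. So $\pi(X)\xi=0$ whenever $X$ is supported off $\overline U$ or off $\overline{U'}$. Such fields span $\X_c$, which contradicts Lemma~\ref{loc}(3).
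\end{proof}

\section{The Classification}\label{class}

\subsection{The Main Theorem}\label{main}

\begin{thm*}
Let $G$ be a metric on $\g$ that satisfies {\rm(D)} and has constant curvature $\ka$. Then there is a square-root datum of rank $n$ such that
\[
G=G_v\ \text{ on }\g,\qquad\ka=\ka_v,\qquad c(\g)\supseteq E_v .
\]
Moreover, $c^{-1}(E_v)$ is a subalgebra of $\g$ containing $\X_c$, and it satisfies the hypothesis of Proposition~\ref{data} when given the topology of $E_v$.
\end{thm*}

Proposition~\ref{data} is the converse. Together they characterize the metrics on $\X_c$ that have an extension of constant curvature satisfying (D).

\subsection*{Remark}
Condition (D) cannot be omitted. On the group $\Diff_{c,2}(\R)$ of \cite{BBM}, which has shifts at both ends, consider $\int X'^2dx+X(-\infty)^2$. This metric is flat: the square-root map and the shift at $-\infty$ together form an isometry onto an open subset of $C_c^\infty(\R)\times\R$. It is not of the form in the theorem, since its restriction to $\X_c$ would force $G_v=\int X'^2dx$.

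\medskip
The proof occupies the rest of this section.

\subsection{The Principal Symbol}\label{symbol}
Fix a chart $U$. For $X,Y\in\X_c(U)$ and $\xi,\eta\in V$ we claim that
\begin{equation}\label{P}
\ip{\pi(X)\xi}{\pi(Y)\eta}=\int_UP(X,\xi,\eta)\cdot Y\,dx,
\end{equation}
where $P(X,\xi,\eta)(x)$ is a trilinear function of the $r$-jets of $X,\xi,\eta$ at $x$, with smooth coefficients. Here $r$ depends only on $U$, and the jet of $Z+to$ means the jet of $Z$ together with $t$.

Indeed, by Lemma~\ref{loc}(1) we may cut off $\xi,\eta\in\g$ outside a neighbourhood of $\overline U$. By Lemma~\ref{loc}(1) and (2), the kernel of the resulting four-linear form is supported on the diagonal. The structure theorem for such distributions \cite[Theorem~2.3.5]{H} gives \eqref{P} with distributional coefficients. The same argument applies if $\xi$ or $\eta$ is $o$. By Lemma~\ref{reg}(1), $P(X,\xi,\eta)$ is always smooth. Inserting cut-off monomial fields and using induction on their degrees shows that each coefficient is smooth.

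For a subspace $V_0\subseteq V$, the \emph{order on $V_0$} is the largest order $m$ of the operators $P(\cdot,\xi,\eta)$ on $U$ with $\xi,\eta\in V_0$. Let $p_x(\zeta;e,e';\xi,\eta)$ be the part of order $m$, with $\p$ replaced by the covector $\zeta$, applied to $e\in\R^n$ and paired with $e'\in\R^n$.

\begin{lem*}
{\rm(1)} Unless $P$ vanishes on $V_0$, the order on $V_0$ is even, say $m=2k$. For all $x,\zeta$, the form $(-1)^kp_x(\zeta;\cdot)$ on $\R^n\otimes V_0$ is symmetric and positive semidefinite.

{\rm(2)} If $V_0$ is invariant under $\pi(\X_c(U))$ and the order on $V_0$ is at most one, then $\pi(\X_c(U))V_0=0$.
\end{lem*}

\begin{proof}
(1) Let $w=\sum_j\pi(e^{i\la\zeta\cdot x}X_j)\xi_j$, where $\xi_j\in V_0\otimes\mathbb C$ and the $X_j$ are real and supported in one positive set. Then $\ip w{\bar w}$ is a nonnegative polynomial in $\la\in\R$ of degree at most $m$. Its coefficient of $\la^m$ is
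\[
i^m\sum_{j,l}\int p_x(\zeta;X_j,X_l;\xi_j,\bar\xi_l)\,dx .
\]
This is zero if $m$ is odd and nonnegative if $m$ is even. Localize, polarize, and use Lemma~\ref{pos} and continuity in $x$. For odd $m$ we get $p=0$, which is excluded. For even $m$ we get the claim.

(2) By (1) the order is at most zero. Insert the pair \eqref{br} into \eqref{comm}, with $\xi,\eta\in V_0$. The right-hand side does not depend on $\la$, so $\ip{\pi(\hat a)\xi}\eta=0$. Taking $\eta=\pi(\hat a)\xi$ shows that $\pi(X)\xi=0$ for $X$ supported in a positive subset of $U$. Lemmas~\ref{reg}(1) and \ref{pos} extend this to all $X\in\X_c(U)$.
\end{proof}

Take $V_0=V$ and put $\sigma=(-1)^kp$. By \eqref{coc} and part (2) we have $k\ge1$. We regard $\sigma$ as a linear function $\sigma_x(s;\xi,\eta)$ of the tensor $s=\zeta^{2k}\otimes e\otimes e'$ in $S^{2k}T_x^*M\otimes T_xM\otimes T_xM$.

The symbol is realized by operators on $V$. For $\theta\in C^\infty(U,\R)$ and $X,Y\in\X_c(U)$ put
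\[
T_\la=-\pi(e^{-i\la\theta}Y)\,\pi(e^{i\la\theta}X).
\]
By \eqref{P}, each $\ip{T_\la\xi}\eta$ is a polynomial in $\la$ of degree at most $2k$. The form on $V$ is nondegenerate. So by Lagrange interpolation $T_\la$ is itself a polynomial, whose coefficients are linear combinations of $T_0,\dots,T_{2k}$. Denote the coefficient of $\la^{2k}$ by $M_s$, where $s=(d\theta)^{2k}\otimes X\otimes Y$. Then
\begin{equation}\label{M}
\ip{M_s\xi}\eta=\int_U\sigma(s;\xi,\eta)\,dx .
\end{equation}
Thus $M_s$ preserves the real space $V$ and depends only on $s$. We extend it linearly to all compactly supported tensor fields $s$ of this type. If $s$ is supported in an open set $U'\subseteq U$, then $M_sV\subseteq V(U')$.

Let $W\in\X_c$. The matrix elements of $[\pi(W),T_\la]$ are the derivatives at $\varepsilon=0$ of those of $T_\la$, formed with $\theta+\varepsilon W\theta$, $X+\varepsilon[W,X]$ and $Y+\varepsilon[W,Y]$. Hence $[\pi(W),M_s]=M_{L_Ws}$, where $L_W$ is the Lie derivative. Replace $s$ by $fs$, with $f$ a test function, and use \eqref{M}. This gives the pointwise identity
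\begin{equation}\label{E}
\sigma(s;\pi(W)\xi,\eta)+\sigma(s;\xi,\pi(W)\eta)=\sum_l\p_l\big(W^l\sigma(s;\xi,\eta)\big)-\sigma(L_Ws;\xi,\eta).
\end{equation}

\subsection{A Vector Bundle}
Choose finitely many covectors $\zeta$ whose $2k$-th powers span $S^{2k}(\R^n)^*$. Let $b_x$ be the sum of the forms $\sigma_x(\zeta^{2k}\otimes\p_l\otimes\p_l;\cdot,\cdot)$ over these $\zeta$ and all $l$. It is positive semidefinite on $V$. By the Cauchy--Schwarz inequality, its kernel $N_x$ is the common kernel of all the forms $\sigma_x(s;\cdot,\cdot)$, in either argument. Put $F_x=V/N_x$, and write $[\xi](x)$ for the class of $\xi$.

Choose $\xi_1,\dots,\xi_N\in V$ whose $r$-jets form a basis at every point of $U$; cut-off monomial fields and $o$ will do. For every $\xi\in V$ we then have $[\xi]=\sum a_i[\xi_i]$, where the $a_i$ are the smooth coordinates of the jet of $\xi$. By \eqref{E} with $W=\p_l$ on $U$, the Gram matrix $\Gamma=(b(\xi_i,\xi_j))$ satisfies
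\[
\p_l\Gamma=A_l\Gamma+\Gamma A_l^\top
\]
with smooth matrices $A_l$. So $\Gamma$ has constant rank. Therefore $F$ is a smooth vector bundle over $U$, and it is spanned by the smooth sections $[\xi]$.

Let $[\eta_1],\dots,[\eta_d]$ be a local frame, and let $[\xi]=\sum a_j[\eta_j]$. Applying \eqref{E} to $\xi$ and to each $\eta_j$ gives
\[
[\pi(W)\xi]=\sum_j(Wa_j)[\eta_j]+a_j[\pi(W)\eta_j].
\]
So there is a unique operator $\LL_W$ on sections of $F$ with
\[
\LL_W(f\ga)=(Wf)\ga+f\LL_W\ga,\qquad\LL_W[\xi]=[\pi(W)\xi].
\]
The defect $[\LL_W,\LL_{W'}]-\LL_{[W,W']}$ is tensorial and annihilates every $[\xi]$, so it vanishes. By Lemma~\ref{loc}(2), the map $W\mapsto[\pi(W)\eta_j]$ does not increase supports. Peetre's theorem \cite{Peetre} says that such a linear map is locally a differential operator of finite order.

If $W(x)=0$, then $\LL_W$ induces an endomorphism $\rho_x(W)$ of $F_x$. This is a representation of the Lie algebra of fields vanishing at $x$. We use two facts about matrices: an eigenvector of $\operatorname{ad}(A)$ with nonzero eigenvalue is nilpotent, and a nilpotent skew-symmetric matrix is zero.

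Suppose that $W$ is homogeneous of degree at least two near $x$, in coordinates centred at $x$. Its bracket with the Euler field is a nonzero multiple of $W$, so $\rho_x(W)$ is nilpotent. By \eqref{E} it is skew-symmetric for $b_x$. Hence it is zero. By Taylor's formula, $\rho_x(W)$ therefore depends only on the matrix $dW(x)$, and we write it as $\rho_x(dW)$. It follows that $\LL_W=\sum_lW^l\LL_{\p_l}+\rho(dW)$ for every $W$, and so
\[
\LL_{e^{i\la\theta}X}=e^{i\la\theta}\big(\LL_X+i\la\varrho\big),\qquad\varrho=\rho(X\otimes d\theta).
\]
For $Y=X$ we obtain
\begin{equation}\label{quad}
[T_\la\xi]=-\big(\LL_X+i\la(X\theta-\varrho)\big)\big(\LL_X+i\la\varrho\big)[\xi].
\end{equation}
This has degree at most two in $\la$. The coefficient of $\la^2$ is $(X\theta-\varrho)\varrho[\xi]$.

\subsection{Reduction to First Order}

\begin{lem*}
We have $k=1$. There is a positive semidefinite symmetric form $\beta_x$ on $V$ such that
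\[
\sigma_x(\zeta^2\otimes e\otimes e';\xi,\eta)=\zeta(e)\,\zeta(e')\,\beta_x(\xi,\eta).
\]
\end{lem*}

\begin{proof}
Take $\theta=\zeta\cdot x$ and $X=Y=fe$, with $e$ constant and $f$ supported in a positive set. Then $M_s$ is symmetric, and the form is positive definite on its range. If $M_s^j=0$ with $j\ge2$, then
\[
\ip{M_s^{j-1}\xi}{M_s^{j-1}\xi}=\ip{M_s^{2j-2}\xi}\xi=0,
\]
so $M_s^{j-1}=0$. Hence $M_s$ vanishes if it is nilpotent. Also, by \eqref{M}, $[\xi]=0$ on $U$ implies $M_s\xi=0$.

Suppose that $k\ge2$. By \eqref{quad}, $[M_s\xi]=0$ for all $\xi$. So $M_s^2=0$, and $M_s=0$. Then $b_x=0$ for all $x$, by Lemma~\ref{pos} and continuity. Thus $\sigma=0$, contrary to the definition of the order. So $k=1$.

Suppose next that $\zeta\ne0$ and $\zeta(e)=0$. Choose $e'$ with $\zeta(e')=1$. The linear fields satisfy $[\zeta(y)e',\zeta(y)e]=\zeta(y)e$, so $\rho(e\otimes\zeta)$ is nilpotent at every point. By \eqref{quad},
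\[
[M_s\xi]=-f^2\rho(e\otimes\zeta)^2[\xi].
\]
Hence $M_s^{d+1}=0$, where $d$ is the rank of $F$, and again $M_s=0$.

By continuity and Cauchy--Schwarz, $\sigma_x(\zeta^2\otimes e\otimes e';\xi,\eta)$ thus vanishes whenever $\zeta(e)=0$ or $\zeta(e')=0$. So for $\zeta\ne0$ it equals $\zeta(e)\zeta(e')q(\zeta)$ for some function $q$. Each $\zeta_l^2q(\zeta)$ is a quadratic form in $\zeta$, which forces $q$ to be constant.
\end{proof}

\subsection{Identification of the Representation}
The density $\beta(\xi,\eta)\,dx$ is determined by the $\la^2$-coefficients of the $\ip{T_\la\xi}\eta$, so it does not depend on the chart. Hence $F$ and $\LL$ are defined on all of $M$. The formula $\beta(\xi,\eta)\,dx=h_0([\xi],[\eta])\,\mu$ defines a fibre metric $h_0$. Lie derivatives commute with contractions, so \eqref{E} becomes the second identity of \eqref{Lid} for $h_0$.

In particular $\rho(A)-\frac12\tr A$ is skew-symmetric for every matrix $A$. The nilpotent endomorphisms $\rho(e\otimes\zeta)$ with $\zeta(e)=0$ therefore vanish. These matrices generate $\mathfrak{sl}_n$, so
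\[
\rho(A)=(\tr A)B,\qquad B=\tfrac12+S,
\]
with $S$ smooth and skew-symmetric. Then $D_W=\LL_W-(\dv W)B$ is tensorial in $W$ and is a metric connection. The representation property of $\LL$ reads
\[
R^D(X,Y)+(\dv Y)D_XB-(\dv X)D_YB=0 .
\]
The values and the divergences of $X,Y$ at a point can be chosen freely. So $D$ is flat and $S$ is parallel.

The endomorphism $Q=(1-B)B=\frac14-S^2$ is positive, parallel, and commutes with $S$. Put $h=h_0(Q^{-1}\cdot,\cdot)$. Then $D$ is metric and $S$ is skew-symmetric for $h$ as well.

By \eqref{M}, $M_s$ depends only on the full contraction $f$ of $s$. Using a partition of unity, we obtain operators $M_f$ for all $f\in C_c^\infty(M)$. They satisfy
\[
\ip{M_f\xi}\eta=\int f\,h_0([\xi],[\eta])\,\mu,\qquad[M_f\xi]=fQ[\xi].
\]
The second formula is \eqref{quad} when $f=(X\theta)^2$, and such functions span $C_c^\infty(M)$.

Every $\ga\in\Gamma_c(F)$ is a finite sum $\sum f_jQ[\eta_j]$. The vector $\xi_\ga=\sum M_{f_j}\eta_j$ satisfies
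\begin{equation}\label{repr}
[\xi_\ga]=\ga,\qquad\ip{\xi_\ga}\eta=\int h(\ga,[\eta])\,\mu\quad\text{for all }\eta\in V .
\end{equation}
The map $\ga\mapsto\xi_\ga$ is bounded. Indeed, locally $M_f$ is a fixed linear combination of $T_0,T_1,T_2$, formed with $\theta=x_1$, $X=f\p_1$ and a fixed $Y$ equal to $\p_1$ near $\supp f$.

Finally, $\xi\mapsto[\xi]$ is injective. Its kernel is invariant under $\pi(\X_c)$, and the order on it is less than two in every chart. So it is zero by Lemmas~\ref{symbol}(2) and \ref{loc}(3).

\subsection{Identification of the Metric}
For $Z\in\g$ put $cZ=[Z]$. This is a differential operator in $Z$, and \eqref{coc} gives
\begin{equation}\label{coc2}
c[X,Y]=\LL_XcY-\LL_YcX\qquad\text{for }X,Y\in\X_c .
\end{equation}
We claim that $cZ=\LL_Zv$ for a smooth section $v$. By locality it suffices to treat $Z\in\X_c$. If $\ka\ne0$, take $v=[o]$.

If $\ka=0$, we use a weight argument familiar from the cohomology of vector fields \cite{Fuks}. In coordinates centred at a point, let $H=x_1\p_1$ and $Y=x^\alpha\p_l$ with $|\alpha|\ge1$, both cut off. At the origin \eqref{coc2} reads
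\[
(\alpha_1-\delta_{1l}-B)\,cY=-(\dv Y)\,B\,cH .
\]
The eigenvalues of $B$ have real part $\frac12$, so the operator on the left is invertible. If $Y=x_l\p_l$, we get $cY=cH$ at the origin. For all other monomials we get $cY=0$ there.

Define $v=B^{-1}cH$ at the chosen point. Then $cY=(\dv Y)Bv$ at every zero of any field $Y$. So $v$ is a well-defined smooth section, and $\omega(Y)=cY-\LL_Yv$ is an $F$-valued one-form. It satisfies \eqref{coc2}, that is,
\[
(d^D\omega)(X,Y)+(\dv X)B\,\omega(Y)-(\dv Y)B\,\omega(X)=0 .
\]
Choosing $X$ with $X=0$ and $\dv X=1$ at a point gives $\omega=0$. This proves the claim.

For $X\in\X_c$ the section $cX$ has compact support, so $X=\xi_{cX}$ by injectivity. Then \eqref{repr} gives $G=G_v$ on $\X_c$. Let $Z_j\to Z$ as in (D). The sequence $cZ_j$ is Cauchy in $L^2$ and converges locally to $cZ$. So $cZ_j\to cZ$ in $L^2$, and $G=G_v$ on $\g$.

If $\ka=0$, then $c(\g)\supseteq\Gamma_c(F)$ by \eqref{repr}. Hence $c(\X_c)$ is dense in $L^2$, and \eqref{perp} shows that $v\notin L^2$.

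If $\ka\ne0$, choose $\ga\in\Gamma_c(F)$ with $\int h(\ga,v)\,\mu\ne0$. By \eqref{repr} with $\eta=o$, we have $\xi_\ga=Z+to$ with $t\ne0$. Thus $\ga=cZ+tv$, and $v\in L^2$. By \eqref{perp} and density, $c(\g)\perp v$. Therefore
\[
G(Z,Z)+t^2/\ka=\ip{\xi_\ga}{\xi_\ga}=\|\ga\|_{L^2}^2=G(Z,Z)+t^2\|v\|_{L^2}^2,
\]
and $\ka=\ka_v$. Every element of $\Gamma_c(F)+\R v$ has the form $cZ+tv$, and it is orthogonal to $v$ exactly when $t=0$. So $c(\g)\supseteq E_v$ in this case too.

In both cases $c(\X_c)\subseteq E_v$. The identity $c[Z,Z']=\LL_ZcZ'-\LL_{Z'}cZ$ shows that $c^{-1}(E_v)$ is a subalgebra. The map $c^{-1}:E_v\to\g$ is bounded because $\ga\mapsto\xi_\ga$ is.

\subsection{The Rank}
Every vector of $F_x$ is the value of a section in $E_v$. Hence
\begin{equation}\label{transv}
F_x=Dv(T_xM)+\R Bv(x)\qquad\text{for all }x\in M .
\end{equation}
The set $M^\circ=\{v\ne0\}$ is dense, since $c$ is injective. On $M^\circ$ put
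\[
\ell=\log|v|^2,\qquad\nu=e^{-\ell B}v,\qquad\mu'=|v|^2\mu,
\]
and let $\dv'$ be the divergence for $\mu'$. Then $|\nu|=1$ and
\begin{equation}\label{polar}
cZ=e^{\ell B}\big(D_Z\nu+(\dv'Z)B\nu\big).
\end{equation}
Since $h(B\nu,\nu)=\frac12$, we have $F=\nu^\perp\oplus\R B\nu$. So by \eqref{transv}, in a parallel orthonormal frame $\nu$ is a submersion into $S^{d-1}$, where $d$ is the rank of $F$. In particular $d\le n+1$.

If $g\in C_c^\infty(M^\circ)$ and $\int g\,\mu'=0$, then $gBv\in E_v$. By \eqref{polar} there is then a field $Z\in\g$ with
\begin{equation}\label{solve}
D_Z\nu=0,\qquad\dv'Z=g\qquad\text{on }M^\circ .
\end{equation}
If $d=n+1$, the first equation forces $Z=0$, which is impossible for $g\ne0$.

If $d\le n-1$, choose local coordinates in which $\nu$ does not depend on $x_1,x_2$, and write $\mu'=m\,dx$. For every test function $\psi$, the field $m^{-1}(\p_2\psi\,\p_1-\p_1\psi\,\p_2)$ lies in the kernel of $c$. This contradicts injectivity. Hence $d=n$, and Theorem~\ref{main} is proved.\qed

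\section{The Line, the Circle and Higher Dimensions}\label{conseq}

\subsection{Dimension One}\label{one}

\begin{thm*}
Let $n=1$. Up to a diffeomorphism of $M$ and a constant factor, the metrics of constant curvature satisfying {\rm(D)} are given by the following formulas, and each of them occurs.
\begin{enumerate}
\item $\int_IX'^2\,dx$ on an open interval $I$. The curvature is $1/(4|I|)$, so the metric is flat exactly when $I$ is unbounded.
\item $\int_\R(2X+xX')^2\,dx$, which is flat.
\item $\int_0^{2\pi}\big(X'\sin\frac x2+X\cos\frac x2\big)^2dx$ on $\X(S^1)$, with curvature $1/(4\pi)$.
\end{enumerate}
\end{thm*}

\begin{proof}
The bundle has rank one, so $S=0$. By \eqref{polar}, $G(X,X)=\frac14\int(\dv'X)^2\mu'$ depends only on $\mu'$. By \eqref{transv} the zeros of $v$ are simple.

Let $I$ be a component of $M^\circ$ with $\mu'(I)<\infty$. The $L^2$-section $1_Iv$ is orthogonal to $c(\X_c)$, and hence to $E_v$. But $E_v$ is dense in $L^2$ if $\ka=0$, and in $v^\perp$ if $\ka>0$. So either $\ka=0$ and every component has infinite mass, or $\ka>0$ and $M^\circ$ is connected.

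On the line this leaves two cases: no zero, or one zero with infinite mass on both sides. On the circle $\ka>0$, so there is at most one zero. There is at least one, since otherwise a nonzero vector field would preserve $\mu'$ and have length zero.

In these three cases compare $\mu'$ with $4\,dx$, with $4x^2dx$, and, after scaling, with $4\sin^2\frac x2\,dx$. Matching the primitives of the two densities gives a diffeomorphism that carries one to the other. If there is a zero, we take the primitives that vanish there; their cube roots are then local coordinates, so the matching is smooth.

For the converse we apply Proposition~\ref{data}.

(1) Take $v=2$ and $I=(a,b)$, with $b=\infty$ if $I$ is unbounded. Let $\g$ consist of the fields $\int_a^x\ga$ with $\ga\in E_v$.

(2) Take $v=2x$, and let $\g$ consist of the smooth fields $x^{-2}\int_0^xt\ga(t)\,dt$ with $\ga\in C_c^\infty(\R)$.

In both cases $\g\supseteq\X_c$, all brackets have compact support, and (D) follows by cutting off.

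(3) Take $v=2\sin\frac x2$, a section of the M\"obius bundle, with $\|v\|_{L^2}^2=4\pi$. Here $cX=(v^2X)'/(2v)$. If $\ga\perp v$, then $\int_0^xv\ga$ is periodic and vanishes to second order at $0$. So $X=2v^{-2}\int_0^xv\ga$ is the unique smooth solution of $cX=\ga$.
\end{proof}

Note that the metric in (3) is nondegenerate on the whole group $\Diff(S^1)$. No quotient is taken, in contrast to \cite{Lenells1}.

\subsection{Metrics with Euclidean Symmetry}

\begin{thm*}
Let $M=\R^n$, and let $G$ satisfy {\rm(D)} and have constant curvature. Suppose that its restriction to $\X_c$ is invariant under orientation-preserving Euclidean motions. Then $n=1$ and $G$ is a multiple of the $\dot H^1$-metric.
\end{thm*}

\begin{proof}
Apply Theorem~\ref{main} with $\mu=dx$, and let $f$ be a test function. For $X=f\sin(\la x_1)\p_1$ we have
\[
\la^{-2}G(X,X)\to\tfrac12\int f^2|Bv|^2dx\qquad(\la\to\infty).
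\]
So $|Bv|$ is a nonzero constant. This settles the case $n=1$.

Let $n\ge2$ and $\psi=\la^{-1}f\sin(\la x_2)$. For the divergence-free field $X=\p_2\psi\,\p_1-\p_1\psi\,\p_2$ we have
\[
G(X,X)\to\tfrac12\int f^2|D_{\p_1}v|^2dx .
\]
By invariance, $|D_ev|^2=C|e|^2$ with one constant $C$ for all tangent vectors $e$. As $|Bv|$ is constant, $Dv$ takes values in a hyperplane of the $n$-dimensional fibre. So $Dv$ has a kernel, and $C=0$. Then all divergence-free fields have length zero, a contradiction.
\end{proof}

\subsection{The Groups $\Diff_c(M)$}
We use a theorem of Carri\`ere \cite{Carriere}. For an oriented one-dimensional Riemannian foliation of a closed manifold, the closure of each leaf is an embedded torus, on which the foliation is diffeomorphic to a linear foliation with dense leaves.

\begin{thm*}
Let $M$ be a connected manifold of positive dimension. Then $\Diff_c(M)$ has a right-invariant metric of constant curvature if and only if $M$ is the circle. In that case the metric is unique up to a diffeomorphism and a constant factor, and its curvature is positive.
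\end{thm*}

\begin{proof}
Condition (D) is automatic, so Theorem~\ref{main} gives $E_v\subseteq c(\X_c)$. By \eqref{perp} this excludes $\ka=0$. For $\ka>0$ the space $E_v$ contains a section that equals $v$ outside a compact set. Hence $v$ has compact support. Since $M^\circ$ is dense, $M$ is closed. Theorem~\ref{one} now settles the case $n=1$. We assume $n\ge2$ and derive a contradiction.

The local submersions $\nu$ into $S^{n-1}$ differ by orthogonal maps. So they define a one-dimensional Riemannian foliation of $M^\circ$. The equation $i_\tau\mu'=\pm\nu^*\mathrm{vol}$ defines, up to sign, a nonvanishing field $\tau$ tangent to the leaves, with $\dv'\tau=0$. We parametrize each leaf by $\tau$.

By \eqref{transv} the zeros of $v$ are nondegenerate, and hence finite in number. Near each of them, $w=v(x)$ is a coordinate system onto a ball $|w|<\varepsilon$. In this ball the leaves are the spirals $t\mapsto e^{tB}w$, which join the centre to the boundary. The form $\nu^*\mathrm{vol}$ is invariant under $e^{tB}$, so $|\tau|$ is comparable to $|w|^{-n-1}$.

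Let $g\in C_c^\infty(M^\circ)$ with $\int g\,\mu'=0$, and write the solution of \eqref{solve} along a leaf as $Z=f\tau$. Then $\tau f=g$. Since $Z$ is bounded, we conclude:
\begin{itemize}
\item[$(*)$] Along every leaf, $g$ has a bounded primitive, which tends to $0$ wherever the leaf runs into a zero of $v$.
\end{itemize}

Suppose that $v$ has a zero, and follow a leaf out of the corresponding ball. If the leaf enters one of the balls again, it ends at a zero. Its closure is then a compact curve, which misses an open set because $n\ge2$. Choose $g$ nonnegative and not identically zero on the leaf, and adjust its mean in that open set. This contradicts $(*)$. If the leaf enters no ball again, it stays outside the balls for infinite time. Choose $g=1$ outside the balls, and adjust its mean inside them. This also contradicts $(*)$.

So $M^\circ=M$. Every leaf is dense, since otherwise we could choose $g=1$ on a leaf. If the leaves could be oriented consistently, then $\tau$ would be a global field with $c\tau=0$, which is impossible. So the double cover $\widetilde M$ that orients the leaves is connected. Let $\iota$ be its deck transformation.

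The closure of a leaf in $\widetilde M$ and its image under $\iota$ cover $\widetilde M$. By Carri\`ere's theorem this closure is a torus. It has dimension $n$, so it is all of $\widetilde M$. Thus $\widetilde M=\mathbb T^n$, and the foliation is linear, with a direction $\alpha$ whose entries are rationally independent.

Let $A$ be the integer matrix by which $\iota$ acts on $H_1(\mathbb T^n)$. A lift of $\iota$ to $\R^n$ differs from $A$ by a bounded map, and it reverses the orientation of the leaves. Together with $A^2=1$ this gives $A\alpha=-\alpha$. By rational independence, $A=-1$. The Lefschetz number of $\iota$ is therefore $\det(1-A)=2^n\ne0$. But $\iota$ has no fixed point, and this is the required contradiction.
\end{proof}

\end{document}
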